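\documentclass[twocolumn,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title{Instability and strong coupling at arbitrarily low energies in nonrelativistic general covariant theory of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study stability and strong coupling, beyond the linear approximation, in the Horava-Melby-Thompson theory with $\lambda\neq1,1/3$. Its Minkowski vacuum is linearly stable, and strong coupling has so far been found only with matter and above a finite energy, where high-order derivative terms can remove it. We show that pure gravity is already strongly coupled at arbitrarily low energies. We first derive an exact law for the mass of asymptotically flat solutions. It implies that, unless the gauge field $A$ grows linearly at infinity, the limit of zero amplitude is governed by a nonlinear wave equation with no small parameter. For the infrared action we prove that every wave packet solution of this equation with constant mass is a limit of exact solutions. It follows that the Minkowski spacetime is nonlinearly unstable: arbitrarily small data of finite energy make $A$ exceed any given value within any given time. We then show that the tree-level four-graviton amplitude diverges as $P^{-4}$ at small total momentum $P$. For gravitons with momentum $k$ and group velocity $v_g$ it violates unitarity when $P^2\lesssim k^3/(4\pi\sqrt{v_g}M_{pl}|c_\psi|)$, where $c_\psi^2=(1-\lambda)/(3\lambda-1)$. This region exists for every $k$, whatever the scale of the high-order derivative terms.
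\end{abstract}

\maketitle

\section{Introduction}

The Horava-Lifshitz (HL) theory \cite{Horava} trades Lorentz invariance at short distances for power-counting renormalizability. Space and time scale as
\begin{equation}
{\bf x}\to\ell\,{\bf x},\qquad t\to\ell^{3}t,
\end{equation}
and only the diffeomorphisms that preserve the time foliation remain gauge symmetries. The price is a spin-0 graviton. Horava and Melby-Thompson (HMT) removed this mode from the projectable theory, $N=N(t)$, by adding a local $U(1)$ symmetry, with a gauge field $A$ and a Newtonian prepotential $\varphi$ \cite{HMT}. Da Silva extended the construction to any value of the kinetic coupling $\lambda$ \cite{Silva}. The absence of the spin-0 graviton was later supported by Hamiltonian analyses \cite{Kluson,MNSW}.

Huang and Wang \cite{HW} examined the consistency of this theory. They found that the Minkowski spacetime is linearly stable, and that the ghost-free ranges are $\lambda>1$ and $\lambda<1/3$. Because the linear scalar perturbations vanish in vacuum, they used matter to excite them, and obtained the strong coupling scales
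\begin{equation}
M_{pl}|c_\psi|^{5/2},\quad M_{pl}|c_\psi|^{3},\qquad c_\psi^2\equiv\frac{1-\lambda}{3\lambda-1},
\label{old}
\end{equation}
for cosmological and static fields, respectively. Lin, Wang, Wu and Zhu \cite{LWWZ} refined the first scale for a scalar field. Following Blas, Pujolas and Sibiryakov (BPS) \cite{BPS}, they concluded that strong coupling disappears if the scale $M_*$ of the sixth-order terms is low enough. The theory has since been regarded as a way to avoid the nonlinear problems of the spin-0 graviton \cite{LMWZ,Review,CMM}.

In this paper we show that this picture fails already in vacuum, for every $\lambda\neq1,1/3$ and every $M_*$. The mechanism is simple. The gauge field imposes $R=0$, and so gravitational waves generate a Newtonian tail $m/r$. Here $m$ is their gradient energy alone, which the linear wave equation does not conserve. To change the tail throughout space requires a gauge field that grows like $r$. If such growth is excluded, the waves must depart from the linear equation, however weak they are. If it is allowed, perturbation theory is singular in the infrared (IR).

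In Sec.~II we give the field equations and the asymptotic conditions. In Sec.~III we derive an exact law for the mass. In Sec.~IV we use it to find the true limit of weak fields, which is nonlinear. In Sec.~V we show that the Minkowski spacetime is unstable. In Sec.~VI we calculate the singular part of the four-graviton amplitude, and find that the scales (\ref{old}) must be replaced by zero. Our conclusions are in Sec.~VII. The Appendix constructs the exact solutions used in Secs.~IV and V. That construction is carried out for the IR action; all the other results hold with the high-order terms included.

Several of the ideas used below have a history in other theories. Second-order obstructions to linear solutions are known in general relativity on closed spaces \cite{BD73,FM}, and were recently found in Carroll gravity \cite{Carroll}. The closest precedent on an open space is the zero-energy theorem of Boulware, Horowitz and Strominger \cite{BHS}, in which a linearly growing potential confines energy in fourth-order gravity. Tree-level unitarity in Lifshitz theories, and its dependence on the total momentum, was studied in \cite{FIIK}. Graviton amplitudes in the HL theory without the $U(1)$ symmetry were calculated in \cite{RS}.

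\section{Nonrelativistic general covariant HL theory in vacuum}

We follow the notation of \cite{HW}, set both cosmological constants to zero, and fix the $U(1)$ gauge by $\varphi=0$. The action is
\begin{equation}
S=\zeta^2\int dt\,d^3x\,N\sqrt g\Big({\cal L}_K-{\cal L}_V-\frac{A}{N}R\Big),
\label{action}
\end{equation}
where $\zeta^2=M_{pl}^2/2$, ${\cal L}_K=K_{ij}K^{ij}-\lambda K^2$, and \cite{SVW}
\begin{align}
{\cal L}_V={}&-R+\zeta^{-2}\big(g_2R^2+g_3R_{ij}R^{ij}\big)\nonumber\\
&+\zeta^{-4}\big(g_4R^3+g_5RR_{ij}R^{ij}+g_6R^i_jR^j_kR^k_i\big)\nonumber\\
&+\zeta^{-4}\big(g_7R\nabla^2R+g_8\nabla_iR_{jk}\nabla^iR^{jk}\big).
\label{pot}
\end{align}
By the {\em IR action} we mean the case ${\cal L}_V=-R$. Linear transverse-traceless (TT) perturbations have the frequency
\begin{equation}
\omega^2(k)=k^2+g_3\zeta^{-2}k^4+g_8\zeta^{-4}k^6 .
\end{equation}
Throughout we assume that $\lambda\neq1,1/3$, and that $\omega^2>0$ for $k>0$, so that the Minkowski spacetime is linearly stable.

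Except in Sec.~VI, we use the diffeomorphisms to set $N=1$ and $N^i=0$. Then $K_{ij}=-\dot g_{ij}/2$. With $\pi_{ij}=-K_{ij}+\lambda Kg_{ij}$, the local field equations of \cite{HW} become
\begin{align}
&R=0,\label{eR}\\
&\nabla^j\pi_{ij}=0,\label{eM}\\
&R^{ij}K_{ij}+(1-\lambda)\nabla^2K=0,\label{ephi}\\
&\dot\pi^i_j=K\pi^i_j+\tfrac12{\cal L}_K\delta^i_j+F^i_j\nonumber\\
&\qquad\quad+AR^i_j-\nabla^i\nabla_jA+\delta^i_j\nabla^2A,\label{eD}
\end{align}
where $\sqrt gF^{ij}$ is the variational derivative of $-\int\sqrt g\,{\cal L}_V$ with respect to $g_{ij}$. Given Eqs.(\ref{eR}) and (\ref{eM}), Eq.(\ref{ephi}) is equivalent to $\dot R=0$.

In this gauge $A$ coincides with the $U(1)$-invariant scalar $\sigma$ of \cite{LMWZ}, which enters the metric felt by universally coupled matter. Even a spatially constant $A$ is therefore physical.

Variation of $N(t)$ would give one more, spatially integrated, constraint. This variation does not vanish at infinity, and we do not impose the constraint on the noncompact slices considered here.\footnote{Imposing it can only remove solutions, so the necessary conditions derived below hold in either case. The existence statements assume that it is not imposed. For the IR action it reads $\int\sqrt g\,{\cal L}_K=0$, which by itself would exclude all time-dependent TT waves at leading order.}

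Let $r=|{\bf x}|$. We denote by $C^n_s$ the weighted H\"older space on $\mathbb R^3$, with a fixed H\"older exponent, whose elements satisfy $\pa^jf=O(r^{-s-j})$ for $j\le n$ \cite{LP}. Fix $n\ge8$ and $1/2<\tau<1$. A solution on $[0,T]\times\mathbb R^3$ is called {\em asymptotically flat} if $h_{ij}=g_{ij}-\delta_{ij}$ and $A$ satisfy
\begin{equation}
h,\ \dot h,\ \ddot h\in C^n_\tau,\qquad A\in C^n_{\tau-2},
\label{AF}
\end{equation}
continuously in $t$. Note that this still allows $A$ to grow faster than $r$.

Finally, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the flat $L^2$ product and norm, and $\omega$ also denotes the operator $\omega(\sqrt{-\pa^2})$. A {\em wave packet} is a real tensor, TT with respect to $\delta_{ij}$, whose Fourier transform is smooth and has compact support not containing ${\bf k}=0$.

\section{Mass of Asymptotically Flat Spacetimes}

The Arnowitt-Deser-Misner mass of a slice is
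\begin{equation}
16\pi m=\lim_{r\to\infty}\oint\big(\pa_jh_{ij}-\pa_ih_{jj}\big)dS^i .
\label{mass}
\end{equation}
By Eq.(\ref{eR}), the divergence of the integrand is at least quadratic in $h$. Together with its first two time derivatives it is $O(r^{-2\tau-2})$, and hence integrable. The limit therefore exists and can be differentiated twice in time.

The momentum constraint (\ref{eM}) gives
\begin{equation}
\pa_jK_{ij}-\pa_iK_{jj}=(\lambda-1)\pa_iK+O(r^{-2\tau-1}),
\end{equation}
and the same holds for its time derivative. The remainder has no flux at infinity, because $\tau>1/2$. Hence
\begin{align}
8\pi\dot m&=(1-\lambda)\lim_{r\to\infty}\oint\pa_iK\,dS^i,\label{md}\\
8\pi\ddot m&=(1-\lambda)\lim_{r\to\infty}\oint\pa_i\dot K\,dS^i .\label{mdd}
\end{align}

Next we take the trace of Eq.(\ref{eD}). The contribution of the term $-R$ to $F^i_i$ is proportional to $R$ and vanishes, while the high-order terms contribute $O(r^{-\tau-4})$. We obtain
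\begin{equation}
(3\lambda-1)\dot K=2\pa^2A+O(r^{-2\tau}),
\end{equation}
where the gradient of the remainder is $O(r^{-2\tau-1})$. Denoting averages over coordinate spheres by a bar, we can write Eq.(\ref{mdd}) as
\begin{equation}
\ddot m=c_\psi^2\lim_{r\to\infty}r^2\pa_r\big(\pa^2\bar A\big).
\end{equation}
Since $\pa^2\bar A\to0$, one integration gives $\pa_r^2(r\bar A)=r\pa^2\bar A\to-\ddot m/c_\psi^2$. Two more integrations yield
\begin{equation}
\ddot m=-2c_\psi^2\lim_{r\to\infty}\frac{\bar A}{r}.
\label{law}
\end{equation}
In the same way Eq.(\ref{md}) gives $r\bar K\to2\dot m/(\lambda-1)$.

Thus, {\em Eq.(\ref{law}) holds for every asymptotically flat solution, whatever the potential. If $A=o(r)$, the mass is an affine function of time. If $K$ is square integrable, the mass is constant.} No smallness of the fields has been assumed.

\section{Weak Gravitational Fields}

\subsection{The Limit of Zero Amplitude}

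Consider a sequence of asymptotically flat solutions on $[0,T]$, labeled by $\ep\to0$. We assume that $h/\ep$, $\dot h/\ep$ and $\ddot h/\ep$ are uniformly bounded in $C^n_\tau$, and that
\begin{equation}
|A|\le C(1+r)^\nu,\qquad 0\le\nu<1,
\label{sub}
\end{equation}
with $C$ and $\nu$ independent of $\ep$. We call this a {\em weak-field sequence}. We do not assume that $A$ is small, or that the solutions have an expansion in $\ep$.

By the Arzel\`a-Ascoli theorem, along a subsequence $h/\ep$ and $\dot h/\ep$ converge to $u$ and $\dot u$ in $C^{n-1}_{\tau'}$, uniformly in $t$, where $1/2<\tau'<\tau$. Eq.(\ref{eR}) and the Bianchi identity show that the linearized Ricci tensor $R^{(1)}_{ij}[u]$ is TT. The Laplacian is an isomorphism from $C^{n-1}_{\tau'}$ to $C^{n-3}_{\tau'+2}$ \cite{LP}, so we may define the TT tensor $\gamma_{ij}=-2\pa^{-2}R^{(1)}_{ij}[u]$. The linearized Ricci tensor of $u-\gamma$ vanishes, and in three dimensions so does its linearized Riemann tensor. Therefore
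\begin{equation}
u_{ij}=\gamma_{ij}+\pa_i\xi_j+\pa_j\xi_i,\qquad\xi=O(r^{1-\tau'}).
\end{equation}

To find the mass, we integrate $\sqrt gR=0$ over space and separate the total derivative. This gives
\begin{equation}
16\pi m=-\int d^3x\sqrt g\,g^{ij}\big(\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{ij}\Gamma^l_{kl}\big).
\end{equation}
The quadratic part of this integral depends on $\xi$ only through surface terms of order $r^{1-2\tau'}$, which vanish. Evaluating it on $\gamma$, we recover the Brill-Deser formula \cite{BD68},
\begin{equation}
\lim_{\ep\to0}\frac{m}{\ep^2}=\frac{\|\pa\gamma\|^2}{64\pi}.
\label{m2}
\end{equation}
By Eqs.(\ref{law}) and (\ref{sub}), each $m$ is affine in $t$. Hence so is $\|\pa\gamma\|^2$.

We turn to the gauge field. Eq.(\ref{eD}) shows that $\nabla_i\nabla_jA=O(\ep)$ uniformly. Taylor's formula along a geodesic of length $\ell$ then gives
\begin{equation}
|\nabla A|\le C'\Big[\frac{(1+r+\ell)^\nu}{\ell}+\ep\ell\Big].
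\end{equation}
With $\ell=\ep^{-1/2}$ we find $|\pa A|\le o(1)(1+r)^\nu$, and then $\pa_i\pa_jA=O(\ep)$. So $A$ becomes independent of ${\bf x}$. Since $A(t,0)$ is bounded, along a further subsequence it converges weakly in $t$ to a bounded function $a(t)$.

Now we contract Eq.(\ref{eD}) with a wave packet $e_{ij}({\bf x})$, integrate over space and against a test function of $t$, and divide by $\ep$. The terms proportional to $\delta^i_j$ drop out, and $K\pi^i_j=O(\ep^2)$. The term $\pa_i\pa_jA$ integrates to zero exactly. The rest of $\nabla^i\nabla_jA$ has the form $h\,\pa\pa A+\pa h\,\pa A$, and contributes $o(\ep)$. The three remaining terms have the weak limits
\begin{equation}
\frac{\dot\pi^i_j}{\ep}\to\frac{\ddot\gamma_{ij}}2,\quad
\frac{F^i_j}{\ep}\to-\frac{\omega^2\gamma_{ij}}2,\quad
\frac{AR^i_j}{\ep}\to-\frac{a\,\pa^2\gamma_{ij}}2,
\end{equation}
when paired with $e_{ij}$. A decaying TT tensor orthogonal to all wave packets has its Fourier transform supported at the origin, and so vanishes.

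Thus, {\em every weak-field sequence has a subsequence whose limit satisfies}
\begin{gather}
\ddot\gamma_{ij}+\big[\omega^2+a(t)\,\pa^2\big]\gamma_{ij}=0,\label{lim1}\\
\frac{d^2}{dt^2}\|\pa\gamma\|^2=0.\label{lim2}
\end{gather}
Substituting the first equation into the second we find, wherever $\gamma\neq0$,
\begin{equation}
a(t)=\frac{\|\omega\,\pa\gamma\|^2-\|\pa\dot\gamma\|^2}{\|\pa^2\gamma\|^2}.
\label{a}
\end{equation}

This expression is homogeneous of degree zero in $\gamma$ and does not contain $\lambda$. The nonlinearity therefore does not weaken with the amplitude. For the IR action, the squared speed of the waves in the time $t$ is $1-a=\|\pa\dot\gamma\|^2/\|\pa^2\gamma\|^2$, and is set by the waves themselves. If $\|\pa\gamma\|$ is constant, Eq.(\ref{lim1}) is then the geodesic equation on the ellipsoid $\|\pa\gamma\|={\rm const}$ in $L^2$.

\subsection{Failure of the Linear Theory}

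Ordinary perturbation theory assumes that $A\to0$ with $\ep$, so that $a=0$. But Eq.(\ref{lim2}) must still hold. Let the initial data $\gamma_0=\gamma(0)$ and $\gamma_1=\dot\gamma(0)$ be wave packets. For $a=0$ we have, up to a constant,
\begin{align}
\|\pa\gamma\|^2=\int\frac{k^2d^3k}{(2\pi)^3}\Big[&\frac{\omega^2|\hat\gamma_0|^2-|\hat\gamma_1|^2}{2\omega^2}\cos2\omega t\nonumber\\
&+\frac{{\rm Re}\,\hat\gamma_0^*\!\cdot\hat\gamma_1}{\omega}\sin2\omega t\Big].
\end{align}
This function is analytic and bounded for real $t$. If it is affine on an interval, it is constant. When $\omega(k)$ is strictly increasing, uniqueness of the Fourier transform in $t$ then requires
\begin{equation}
\oint d\Omega\,\big(\omega^2|\hat\gamma_0|^2-|\hat\gamma_1|^2\big)=0=
\oint d\Omega\,{\rm Re}\,\hat\gamma_0^*\!\cdot\hat\gamma_1
\label{obs}
\end{equation}
on every sphere $|{\bf k}|=k$.

Hence {\em a linear wave packet can be the limit of a weak-field sequence only if it satisfies the infinitely many conditions (\ref{obs}).} For example, no nonzero wave that starts from rest satisfies them.

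\subsection{Exact Solutions}

We now show that Eqs.(\ref{lim1}) and (\ref{a}) are realized. Let $\gamma_0$ and $\gamma_1$ be wave packets with
\begin{equation}
\gamma_0\neq0,\qquad\langle\pa\gamma_0,\pa\gamma_1\rangle=0.
\label{data}
\end{equation}
Consider the $L^2$ tensors whose Fourier support lies in a fixed annulus $0<k_-\le k\le k_+$. On this space the two equations form an ordinary differential equation, smooth for $\gamma\neq0$. By Eqs.(\ref{lim2}) and (\ref{data}), $\|\pa\gamma\|$ is constant. Then $\|\dot\gamma\|^2+\|\omega\gamma\|^2$ is also constant, because its derivative is $2a\langle\pa\gamma,\pa\dot\gamma\rangle$. The denominator in Eq.(\ref{a}) is at least $k_-^2\|\pa\gamma_0\|^2$. So the solution exists for all $t$. It remains a wave packet, since for given $a(t)$ Eq.(\ref{lim1}) is linear and depends smoothly on ${\bf k}$.

In the Appendix we prove the following two statements.

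(i) {\em For any potential and all small $\ep$, there are initial data which solve the constraints (\ref{eR})--(\ref{ephi}) exactly, with $h=\ep\gamma_0+O(\ep^2)$ in $C^{n+1}_1$ and $\dot h=\ep\gamma_1+O(\ep^2)$ in $C^n_2$.}

(ii) {\em For the IR action, any $T$, and all sufficiently small $\ep$, these data evolve into an exact asymptotically flat solution on $[0,T]$. Uniformly in $t$,}
\begin{align}
h&=\ep\gamma+O(\ep^2)&&\text{in }C^{n+1}_1,\nonumber\\
\dot h&=\ep\dot\gamma+O(\ep^2)&&\text{in }C^{n}_2,\label{exact}\\
A&=a(t)+O(\ep)&&\text{in }C^{n+2}_0.\nonumber
\end{align}

These solutions have finite energy, constant mass and bounded $A$. For the IR action there is thus no further obstruction at higher orders.

\section{Instability of the Minkowski Spacetime}

Let $T>0$ and $L>0$ be given. Since $\omega(k)$ is unbounded, we can choose a wave packet $\gamma_0$ with
\begin{equation}
\bar\omega\equiv\frac{\|\omega\,\pa\gamma_0\|}{\|\pa\gamma_0\|}>\frac2T .
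\end{equation}
Let $\kappa$ be smaller than all the wave numbers present in $\gamma_0$. We take for $\gamma_1$ a wave packet supported in $k<\kappa$, normalized by
\begin{equation}
\|\pa\gamma_1\|=\bar\omega\|\pa\gamma_0\| .
\end{equation}
The supports are disjoint, so Eq.(\ref{data}) holds. Moreover, Eq.(\ref{a}) gives $a(0)=0$.

Suppose that a solution of Eqs.(\ref{lim1}) and (\ref{lim2}) with these data has $|a|\le L$ on $[0,T]$. For $k<\kappa$ we have $\omega^2-ak^2=O(\kappa^2)$. These modes therefore move almost freely,
\begin{equation}
\hat\gamma(T,{\bf k})=T\hat\gamma_1({\bf k})\big[1+O(\kappa^2)\big],
\end{equation}
where the constant in the error depends only on $L$, $T$ and the potential. Their contribution alone gives
\begin{equation}
\|\pa\gamma(T)\|\ge\bar\omega T\,\|\pa\gamma_0\|\big[1-O(\kappa^2)\big]>\|\pa\gamma_0\|
\end{equation}
for small $\kappa$. This is impossible, because Eqs.(\ref{lim2}) and (\ref{data}) make $\|\pa\gamma\|$ constant. We fix such a $\kappa$. Then $|a|$ must exceed $L$ during $[0,T]$.

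Combining this with Eq.(\ref{exact}), we arrive at the following result. {\em For the IR action and any $T,L>0$, there are exact vacuum solutions of finite energy whose initial values of $h$, $\dot h$ and $A$ are arbitrarily small, but for which $|A|>L$ throughout space at some time $t\le T$.} The Minkowski spacetime is therefore nonlinearly unstable for every $\lambda\neq1,1/3$, including both ranges that are linearly ghost-free. The quantity that grows is the gauge-invariant field $A$, and with it the speed of the gravitons. The spatial metric stays close to flat on $[0,T]$.

For a general potential we use statement (i) and Sec.~IV.A instead. {\em For any $T,L>0$ there are exact initial data of finite energy and size $\ep\to0$, from which no weak-field sequence on $[0,T]$ with $|A|\le L$ can evolve.} Indeed, its limit would solve Eqs.(\ref{lim1}) and (\ref{lim2}) with $|a|\le L$. So the solutions either fail to exist up to time $T$, or amplify the metric perturbation by an unbounded factor, or have $|A|>L$ somewhere. Each alternative contradicts the linear theory, which predicts $h=O(\ep)$ and $A=O(\ep^2)$.

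\section{Strong Coupling}

One may try to avoid these conclusions by allowing $A$ to grow linearly. The Feynman rules do this implicitly, since the propagator of $A$ contains $1/P^4$, the Fourier transform of $-r/8\pi$. We now show that the theory is then strongly coupled. In this section the condition (\ref{sub}) is not assumed, and only nonzero momenta are used.

\subsection{Four-graviton Amplitude}

We choose the gauge
\begin{equation}
g_{ij}=(1-2\psi)\delta_{ij}+H_{ij},\qquad N_i=\pa_iB+N_i^T,
\end{equation}
with $N=1$, where $H_{ij}$ is TT and $\pa_iN^T_i=0$. The scalar part of ${\cal L}_K$ is
$(1-3\lambda)(3\dot\psi^2+2\dot\psi\pa^2B)+(1-\lambda)(\pa^2B)^2$.
We complete the square by setting $B=\tilde B+c_\psi^{-2}\pa^{-2}\dot\psi$. The terms needed for the exchange of scalars and vectors between gravitons are then
\begin{align}
\zeta^{-2}{\cal L}={}&\tfrac14\big(\dot H_{ij}\dot H_{ij}-H_{ij}\omega^2H_{ij}\big)-\frac{2}{c_\psi^2}\dot\psi^2-\psi{\cal V}\psi\nonumber\\
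&+(1-\lambda)(\pa^2\tilde B)^2+\tfrac12(\pa_iN^T_j)^2\nonumber\\
&-A\big(4\pa^2\psi+R^{(2)}\big)+\psi J+N_iJ^i .
\label{L}
\end{align}
Here ${\cal V}$ is a polynomial in $\pa^2$ without a constant term. The sources $J$ and $J^i$ are local and quadratic in $H$, and their form will not matter. The quadratic part of the scalar curvature is
\begin{equation}
R^{(2)}=-\tfrac14(\pa_kH_{ij})^2+\text{a spatial divergence}.
\end{equation}
Integration over $A$ fixes
\begin{equation}
\psi=\psi_0\equiv-\tfrac14\pa^{-2}R^{(2)}.
\label{psi0}
\end{equation}
So gravitons excite the scalar sector without any matter.

Consider the process $1+2\to3+4$, with total momentum ${\bf P}={\bf k}_1+{\bf k}_2$. Let $P\to0$ at a fixed scattering angle different from $0$ and $\pi$, with all $|{\bf k}_s|\to k$. The total energy tends to $E=2\omega(k)$.

The contact diagram is bounded in this limit. So are the $t$- and $u$-channel diagrams, whose momentum transfer stays away from zero while their energy transfer vanishes. The $s$-channel exchange of $H$ is bounded because $E^2-\omega^2(P)\to E^2$.

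In the remaining $s$-channel diagrams the matrix elements of $J$, $J^i$ and $R^{(2)}$ are bounded, and that of $\psi_0$ is $O(P^{-2})$. The exchanges of $\tilde B$ and $N^T_i$, and the terms $\psi_0J$ and $\psi_0{\cal V}\psi_0$, are therefore $O(P^{-2})$. The term $c_\psi^{-2}J^i\pa_i\pa^{-2}\dot\psi_0$ is $O(P^{-3})$. The leading singularity comes only from $-2\zeta^2\dot\psi_0^2/c_\psi^2$.

The canonically normalized graviton is $\zeta H_{ij}/\sqrt2$. For polarization tensors with $e\cdot e^*=1$, Eq.(\ref{psi0}) gives
\begin{equation}
\langle0|\psi_0|1,2\rangle=-\frac{k^2\,e_1\!\cdot e_2}{4\zeta^2P^2}+O(P^{-1}).
\end{equation}
Either factor of $\dot\psi_0$ can absorb the incoming pair. Hence the tree amplitude is
\begin{equation}
{\cal M}=-\frac{2\,\omega^2k^4}{M_{pl}^2c_\psi^2P^4}\,(e_1\!\cdot e_2)(e_3\!\cdot e_4)^*+O(P^{-3}).
\label{M}
\end{equation}
For equal helicities $|e_1\cdot e_2|=|e_3\cdot e_4|=1$ at $P=0$. The potential enters the leading term only through $\omega(k)$, so no choice of its couplings can cancel it.

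\subsection{Violation of Unitarity}

At fixed $E$ and ${\bf P}$, the two-graviton block of the $S$-matrix is $1+i{\cal M}$. It acts on functions of the collision axis, with a phase-space measure that tends to
\begin{equation}
d\Phi=\frac{k^2\,d\Omega}{32\pi^2\omega^2v_g},\qquad v_g\equiv\Big|\frac{d\omega}{dk}\Big|,
\end{equation}
as $P\to0$. Opposite directions are identified, because the particles are identical. We take any $k$ with $v_g\neq0$.

Let the initial and final states have all helicities positive. Let them be spread uniformly over two caps of unit solid angle, centered on orthogonal axes, with phases that absorb those of $e_1\cdot e_2$ and $e_3\cdot e_4$. The caps are separated, so the forward singularities play no role. For normalized states the transition amplitude has the modulus $|{\cal M}|\,k^2/(32\pi^2\omega^2v_g)$, that is,
\begin{equation}
|S_{fi}|=\Big(\frac{P_*}{P}\Big)^4\big[1+O(P)\big],\qquad
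P_*^2=\frac{k^3}{4\pi\sqrt{v_g}\,M_{pl}|c_\psi|}.
\label{Pstar}
\end{equation}
Smearing over a small range of $E$ and of ${\bf P}\neq0$ makes the states normalizable. Unitarity requires $|S_{fi}|\le1$, and this fails for all sufficiently small $P$.

At low energies $k$ is the only scale in the relative correction, which is then $O(P/k)$. This estimate is uniform as $\lambda\to1$, since each diagram contains at most one power of $1/(\lambda-1)$. For $k\ll M_{pl}|c_\psi|$ we have $P_*\ll k$, so Eq.(\ref{Pstar}) is accurate at the onset of the violation, $P\simeq P_*$.

Thus, {\em for every $\lambda\neq1,1/3$ and every linearly stable potential (\ref{pot}), tree-level graviton scattering violates unitarity at arbitrarily low energies.} In this sense the strong coupling scale is zero.

If one admits only total momenta $P\ge1/\ell$, the violation is present once
\begin{equation}
k\gtrsim\big(4\pi M_{pl}|c_\psi|/\ell^{2}\big)^{1/3}.
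\end{equation}
As a flat-space estimate, taking $\ell$ to be the present Hubble length gives a few times $10^{-13}|c_\psi|^{1/3}$ eV.

\subsection{The BPS Mechanism}

When the sixth-order terms dominate, $\omega\simeq k^3/M_*^2$, and Eq.(\ref{Pstar}) becomes
\begin{equation}
\frac{P_*^2}{k^2}\simeq\frac{M_*}{4\sqrt3\,\pi M_{pl}|c_\psi|}.
\end{equation}
A condition of the type $M_*\lesssim M_{pl}|c_\psi|$, as in \cite{LWWZ}, therefore keeps the strongly coupled region away from $P\sim k$. It never makes the region empty. The scaling arguments of \cite{HW,LWWZ} take all momenta to be of the same order, and do not probe $P\ll k$.

The scalar field $\chi$ of \cite{LWWZ} does not alter this conclusion, although it mixes with $A$. Apart from gradient terms, its quadratic Lagrangian is $\frac12f\dot\chi^2-\frac12V''\chi^2+c_1\chi\pa^2A$. Eq.(\ref{psi0}) is replaced by $\psi=\psi_0+c_1\chi/4\zeta^2$. Integrating out $\chi$ at $P\to0$ multiplies the leading term of Eq.(\ref{M}) by
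\begin{equation}
\frac{fE^2-V''}{fE^2-V''-c_1^2E^2/(4\zeta^2c_\psi^2)} .
\end{equation}
For $f>0$ this factor vanishes at no more than one energy, so the $P^{-4}$ singularity persists.

\section{Conclusions}

We have studied the vacuum of the projectable HMT theory with $\lambda\neq1,1/3$ beyond the linear approximation. The constraint $R=0$, which eliminates the spin-0 graviton, ties the mass to the gradient energy of the spin-2 gravitons. In Sec.~III we found that the mass obeys the exact law (\ref{law}). This leaves two possibilities for the gauge field.

If $A$ obeys the sublinear bound (\ref{sub}), weak waves satisfy the nonlinear equations (\ref{lim1}) and (\ref{a}), as shown in Sec.~IV, and generic linear waves approximate no exact solution. In Sec.~V we deduced that the Minkowski spacetime is unstable. If linear growth is allowed, the four-graviton amplitude has the singularity (\ref{M}), and in Sec.~VI we found that it violates unitarity at arbitrarily low energies. Compared with the scales (\ref{old}), this strong coupling needs no matter, does not require $\lambda$ to be close to one, and is not removed by the BPS mechanism.

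Some questions remain open. With the high-order terms included we have not proved that solutions exist, and the instability was obtained as the alternative stated at the end of Sec.~V. Also, the failure of tree-level unitarity shows that the expansion in the Newtonian constant breaks down, but it does not exclude a consistent theory after resummation. Finally, our analysis concerns the flat background. Its extension to cosmology is needed to assess the predictions of the theory for primordial gravitational waves.

\section*{Appendix: Construction of the exact solutions}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

Here we prove statements (i) and (ii) of Sec.~IV.C. We use the complexified spaces
\begin{equation}
X=C^{n+1}_1\times C^n_2,\qquad
Y=\Big\{f\in C^{n-2}_{9/2}:\int f\,d^3x=0\Big\}.
\end{equation}
For $f\in Y$ let
\begin{equation}
\pa^{-4}f({\bf x})=-\frac1{8\pi}\int|{\bf x}-{\bf x}'|f({\bf x}')\,d^3x' .
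\end{equation}
Since $\int f=0$, the kernel may be replaced by $|{\bf x}-{\bf x}'|-|{\bf x}|$, which is bounded by $|{\bf x}'|$. So $\pa^{-4}f$ is bounded. The interior Schauder estimates on rescaled annuli then show that $\pa^{-4}:Y\to C^{n+2}_0$ is bounded. Similarly, the Laplacian and the operator
\begin{equation}
({\cal D}\xi)_i=\pa^2\xi_i+(1-2\lambda)\pa_i\pa_j\xi_j,
\end{equation}
which is elliptic for $\lambda\neq1$, have fundamental solutions homogeneous of degree $-1$. These define bounded maps $\pa^{-2},{\cal D}^{-1}:C^{n-1}_{7/2}\to C^{n+1}_1$. All three inverses commute with translations.

We write $R'_g$ and $R''_g$ for the first and second derivatives of the scalar curvature with respect to the metric. Thus $R'_g[p]=\nabla^i\nabla^jp_{ij}-\nabla^2p^i_i-R^{ij}p_{ij}$. We also define
\begin{align}
({\cal T}_g\phi)_{ij}&=\nabla_i\nabla_j\phi+c_\psi^2g_{ij}\nabla^2\phi,\nonumber\\
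\Sigma_{ij}&=R_{ij}-\tfrac14Rg_{ij}.
\end{align}
The tensor $p={\cal T}_\delta\phi$ satisfies $\pa_jp_{ij}-\lambda\pa_ip_{jj}=0$. We shall use the identities
\begin{align}
&R'_\delta[{\cal T}_\delta\phi]=-2c_\psi^2\pa^4\phi,\label{id1}\\
&R'_g[\phi\Sigma]=\big(R^{ij}-\tfrac12Rg^{ij}\big)\nabla_i\nabla_j\phi-\phi R^{ij}\Sigma_{ij},\label{id2}\\
&\int R''_\delta[p,q]\,d^3x=-\tfrac12\langle\pa p,\pa q\rangle .\label{id3}
\end{align}
The second follows from $\nabla^j\Sigma_{ij}=\nabla_i\Sigma^j_j$. The third holds for wave packets $p$ and $q$.

Let $\gamma(t)$ be the solution of Sec.~IV.C. For ${\bf y}\in\mathbb C^3$ set
\begin{equation}
\bar w(t,{\bf y})=\big(\gamma(t,\cdot+{\bf y}),\ \dot\gamma(t,\cdot+{\bf y})\big).
\end{equation}
Because $\gamma$ is a wave packet, this is an entire function of ${\bf y}$ with values in $X$. Bilinear integrals such as $\int(\pa^2\gamma)^2$ are independent of ${\bf y}$.

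\subsection*{1. Initial data}

We look for data of the form
\begin{align}
g_{ij}&=\big(1+\ep^2\pa^{-2}f_1\big)\delta_{ij}+\ep\gamma_{0ij},\nonumber\\
\dot g_{ij}&=\ep(\gamma_1+\beta\gamma_0)_{ij}\nonumber\\
&\quad+\ep^2\big[({\cal T}_\delta\pa^{-4}f_2)_{ij}+\pa_i\xi_j+\pa_j\xi_i\big],
\end{align}
where $\xi={\cal D}^{-1}f_3$, the scalar $f_1$ and the vector $f_3$ lie in $C^{n-1}_{7/2}$, $f_2\in Y$, and $\beta$ is a number. After division by $\ep^2$, the conditions $R=0$, $R'_g[\dot g]=0$ and (\ref{eM}) read
\begin{align}
-2f_1+\tfrac12R''_\delta[\gamma_0,\gamma_0]&=O(\ep),\nonumber\\
-2c_\psi^2f_2+R''_\delta[\gamma_0,\gamma_1+\beta\gamma_0]&=O(\ep),\label{con}\\
f_3+{\cal B}[\gamma_0,\gamma_1+\beta\gamma_0]&=O(\ep),\nonumber
\end{align}
with ${\cal B}$ local and bilinear. The right-hand sides are holomorphic in $\ep$ and the unknowns. They are at least quadratic in the fields, and so take values in $C^{n-1}_4$, $C^{n-2}_5$ and $C^{n-1}_4$, respectively.

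At $\ep=0$ the system is affine in the unknowns, and its linear part is an isomorphism onto $C^{n-1}_{7/2}\times C^{n-2}_{9/2}\times C^{n-1}_{7/2}$. Indeed, by Eq.(\ref{id3}) the integral of the second equation determines $\beta$, with the nonzero coefficient $-\|\pa\gamma_0\|^2/2$, and then the $f_s$ are read off. Eq.(\ref{data}) gives $\beta=0$ at $\ep=0$. The implicit function theorem now provides a solution for small $\ep$, with $\beta=O(\ep)$. The potential has not entered, so (i) is proved.

The same argument applies to the translated packets, uniformly for ${\bf y}$ in any bounded ball of $\mathbb C^3$. Writing $w=(u,v)=(h,\dot h)/\ep$, we obtain data
\begin{equation}
w(0,{\bf y})=\bar w(0,{\bf y})+z({\bf y}),\qquad \|z\|_X=O(\ep),
\end{equation}
holomorphic in ${\bf y}$. By uniqueness, for real ${\bf y}$ they are the translates of the real data at ${\bf y}=0$.

\subsection*{2. Elimination of the gauge field}

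For the IR action and $R=0$, Eq.(\ref{eD}) is equivalent to
\begin{equation}
\ddot g=Q_g(\dot g)-2(1-A)\Sigma-2{\cal T}_gA,
\label{ev}
\end{equation}
where $Q_g$ is an algebraic quadratic form. We adopt this equation also for $R\neq0$, and determine $A$ by requiring
\begin{equation}
\ddot R=R'_g[\ddot g]+R''_g[\dot g,\dot g]=0 .
\end{equation}
We put $A=\alpha+\ep^2\phi$, with $\alpha\in\mathbb C$, $\phi=\pa^{-4}f$ and $f\in Y$. By Eq.(\ref{id2}), this condition divided by $\ep^2$ is
\begin{align}
&-2R'_g[{\cal T}_g\phi]+\big(2R^{ij}-Rg^{ij}\big)\nabla_i\nabla_j\phi\nonumber\\
&\quad+2(1-A)\,\ep^{-2}R^{ij}\Sigma_{ij}\nonumber\\
&\quad+R'_g[Q_g(v)]+R''_g[v,v]=0 .
\label{ell}
\end{align}
The flat part of the first term is $4c_\psi^2f$, by Eq.(\ref{id1}). Everything else lies in $C^{n-2}_5$. So the left-hand side takes values in $C^{n-2}_{9/2}$. It is affine in $(\alpha,f)$, and holomorphic in $(\ep,w)\in\mathbb C\times X$ when $\ep u$ is small. At $\ep=0$ and $w=\bar w$ the equation reduces to
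\begin{equation}
4c_\psi^2f+\tfrac12(1-\alpha)(\pa^2\gamma)^2+R''_\delta[\dot\gamma,\dot\gamma]=0 .
\end{equation}
Its linear part is an isomorphism from $\mathbb C\times Y$ onto $C^{n-2}_{9/2}$, because $\int(\pa^2\gamma)^2\neq0$. Integration over space gives $\alpha=a(t)$, in agreement with Eq.(\ref{a}).

Hence Eq.(\ref{ell}) determines $(\alpha,f)$ uniquely and holomorphically, for small $\ep$ and $w$ near $\bar w$. By uniqueness, the solution commutes with real translations and is real on real arguments. Eq.(\ref{ev}) becomes a closed system $\dot w={\cal F}_\ep(w)$,
\begin{align}
\dot u&=v,\nonumber\\
\dot v&=\ep Q_g(v)-2(1-A)\,\ep^{-1}\Sigma-2\ep{\cal T}_g\phi ,
\end{align}
and $\dot{\bar w}={\cal F}_0(\bar w)$.

Only two terms are not controlled by $\|w\|_X$. The first is $v$ in the upper equation, whose norm in $C^{n+1}_1$ is bounded by those of $v$ and $\pa v$ in $C^n_2$. The second is the part of $\Sigma$ containing $\pa\pa u$. It is linear in $\pa\pa u$, with a coefficient that depends only on $A$ and $\ep u$. Consequently,
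\begin{align}
\|{\cal F}_\ep(w)-{\cal F}_\ep(w')\|_X&\le C_0\|\pa(w-w')\|_X\nonumber\\
&\hspace{-4em}+C_1\big(1+\|\pa w\|_X\big)\|w-w'\|_X ,
\label{lip}
\end{align}
where $\|\pa w\|_X=\max_i\|\pa_iw\|_X$. Also, $\|{\cal F}_\ep(\bar w)-{\cal F}_0(\bar w)\|_X=O(\ep)$.

By compactness, these estimates hold uniformly for $t\le T$ and ${\bf y}$ in a bounded ball, when $\ep$ is small and $w,w'$ lie within some distance $d$ of $\bar w(t,{\bf y})$. The numbers $d$ and $C_1$ depend on the ball. But $C_0$ depends only on $\max|a|$, once $d$ and $\ep$ are so small that $A-a$ and $\ep u$ are small in $C^n_0$.

\subsection*{3. Evolution}

We use a weighted contraction of the kind familiar from the abstract Cauchy-Kowalevski theorem \cite{CK}, arranged to reach the prescribed time $T$. Let $V=24C_0$, and consider the region
\begin{equation}
0\le t\le T,\qquad\varrho\equiv1+V(T-t)-|{\bf y}|>0 .
\end{equation}
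Let $p(t,{\bf y})\in X$ be continuous there and holomorphic in ${\bf y}$, and let it equal the translate of $p(t,0)$ for real ${\bf y}$. By analytic continuation, its ${\bf x}$-derivatives equal its ${\bf y}$-derivatives. Such functions form a Banach space with the norm
\begin{equation}
|p|=\sup e^{-\mu t}\varrho^{1/2}\|p\|_X,\qquad\mu>0 .
\end{equation}
Since $\varrho(t',{\bf y})\ge V(t-t')$, we have
\begin{equation}
\Big\|\int_0^tp\,dt'\Big\|_X\le e^{\mu t}\Big(\frac{\pi}{V\mu}\Big)^{1/2}|p| .
\end{equation}
Cauchy's estimate on a disk of radius $\varrho/2$ gives $\|\pa p\|_X\le(2/\varrho)^{3/2}e^{\mu t}|p|$. Therefore
\begin{equation}
\Big\|\pa\int_0^tp\,dt'\Big\|_X\le\frac6V\,e^{\mu t}\varrho^{-1/2}|p| .
\end{equation}

Now set $w=\bar w+z+\int_0^tp\,dt'$, with $z$ constructed on a slightly larger ball, so that also $\|\pa z\|_X=O(\ep)$. The evolution equation is the fixed point problem
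\begin{equation}
p={\cal F}_\ep(w)-{\cal F}_0(\bar w).
\label{fix}
\end{equation}
The right-hand side is again holomorphic in ${\bf y}$ and compatible with real translations.

Consider the ball $|p|\le\ep^{1/2}$. For any fixed $\mu$ and small enough $\ep$, we have $\|w-\bar w\|_X<d$ and $\varrho^{1/2}(1+\|\pa w\|_X)\le C_2$ on this ball, with $C_2$ independent of $\mu$. By Eq.(\ref{lip}), the Lipschitz constant of the map (\ref{fix}) is at most
\begin{equation}
\frac{6C_0}{V}+C_1C_2\Big(\frac\pi{V\mu}\Big)^{1/2}.
\end{equation}
The first term is $1/4$. We choose $\mu$ to make the second at most $1/4$, and then take $\ep$ small. The image of $p=0$ has norm $O(\ep)$. So the map is a contraction of the ball, and its fixed point has $|p|=O(\ep)$. At ${\bf y}=0$ we have $\varrho\ge1$. We thus obtain a real solution of Eqs.(\ref{ev}) and (\ref{ell}) on $[0,T]$, which satisfies Eqs.(\ref{AF}) and (\ref{exact}).

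It remains to check the constraints. We have $\ddot R=0$, and $R=\dot R=0$ initially, so $R=0$ at all times. Then Eq.(\ref{ev}) is Eq.(\ref{eD}). The action (\ref{action}) with $N=1$ and $N^i=0$ is now stationary with respect to both $g_{ij}$ and $A$. It is invariant under time-independent spatial diffeomorphisms, and Noether's theorem gives $\pa_t(\sqrt g\,\nabla_j\pi^j_i)=0$. Hence Eq.(\ref{eM}) is preserved, and Eq.(\ref{ephi}) follows from $\dot R=0$. This proves (ii).

\end{document}
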